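\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\def\RR{{\mathbb R}}
\def\Ad{\mathrm{Ad}\,}
\def\Diff{\mathrm{Diff}(S^1)}
\def\eps{\varepsilon}
\def\inv{^{-1}}
\def\EE{\mathcal E}
\def\aff{\mathfrak a}
\def\Sdot{\dot S^1}
\def\QED{\hspace*{\fill}$\square$\medskip}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1:} {\sl #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof:} }
\numberwithin{equation}{section}

\title{\bf Geometric modular action in chiral and boundary conformal field theory beyond rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a double cone algebra of a diffeomorphism covariant boundary CFT has a faithful normal state with geometric modular action if and only if it has a faithful normal conditional expectation onto the chiral observables. Neither rationality nor finite index is assumed. For the dual algebra of $n\ge2$ disjoint intervals in an arbitrary conformal net, \emph{weights} with geometric modular action always exist, and \emph{states} exist precisely if the net is completely rational. We also determine which smooth flows of the open intervals act as modular groups of states. The criterion is a Sobolev $H^{1/2}$ condition on the velocity field, and it is the same in all models.
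\end{abstract}

\section{Introduction}

For a few choices of a region and a state, the modular group of the local algebra moves the subregions along a flow. The basic examples are wedges \cite{BW} and, in chiral conformal QFT, intervals \cite{GL}, both in the vacuum. For a union $E$ of $n>1$ intervals the vacuum modular group couples the components; it is known explicitly for free fields \cite{CH,RT,ACHP}.

Other states behave more simply. Kawahigashi and Longo \cite{KL} found product states on $A(E)$ whose modular groups act by diffeomorphisms, and for completely rational nets they extended them to the dual algebra $\widehat A(E)=A(E')'$. For $n=2$ this is a double cone algebra of a boundary CFT (BCFT) \cite{LR04}. Longo, Martinetti and Rehren \cite[Prop.~3]{LMR} proved that in every completely rational BCFT the extended state has geometric modular action, with one explicit flow. Such product states have recently been used by Xu \cite{X} to study mutual information.

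This leaves open whether rationality is needed, and which flows can occur. We know of no earlier answer to the first question. On the second, Sorce \cite{So} showed that geometric modular flows are conformal, and that they have a definite time direction under an analyticity hypothesis. Caminiti, Capeccia, Ciambelli and Myers \cite{CCCM} used conformal unitaries in two-dimensional CFT to construct states for sufficiently regular flows that approach a boost at the edges. The boost condition is an assumption there, motivated by the expected short-distance behaviour (cf.\ \cite{Fr}).

In Sect.~\ref{sec:flows} we treat the second question for an arbitrary conformal net. A smooth flow on the open set $E$, with velocity field $V$, acts as the modular group of a faithful normal state if and only if $\log(V_I/V)\in H^{1/2}(\RR)$ on each component $I$ (Theorem~1). Here $V_I$ is the vacuum velocity field of $I$, and $I$ is parametrized by its flow. The state is then unique. We also derive the boost condition from the sole assumption that the modular group moves the algebras of subintervals along a continuous flow.

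In Sect.~\ref{sec:bcft} we answer the first question. In any BCFT, states with geometric modular action exist exactly if there is a conditional expectation onto the chiral observables, and then all flows of Theorem~1 occur (Theorem~2). On $\widehat A(E)$ all these flows are modular flows of weights, for every net. But complete rationality is \emph{necessary} for the existence of even one state with geometric modular action on $\widehat A(E)$ (Theorem~3). What we do not prove is stated in Sect.~\ref{sec:end}.

The space $H^{1/2}$ enters through the Weil--Petersson class, whose relation to the one-particle space of the $U(1)$-current is well known \cite{NS,TT,HS,Sh}. Non-smooth vector fields and diffeomorphisms in general nets were studied in \cite{CW,CDIT,DIT}. The use of spatial derivatives in Theorem~3 comes from \cite{KL}. The limit in the proof of Theorem~2 is akin to the removal of the boundary in \cite{LR09}.

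\section{Geometric modular flows on $n$-intervals}
\label{sec:flows}

Let $A$ be a nontrivial irreducible local net on $S^1$ with vacuum vector $\Omega$ and vacuum state $\omega$. We assume it covariant under a projective positive-energy representation $U$ of the group $\Diff$ of orientation preserving diffeomorphisms, with central charge $c>0$. We freely use the Reeh--Schlieder and Bisognano--Wichmann properties, Haag duality, additivity and factoriality \cite{GL}. The split property is automatic \cite{MTW}.

An $n$-interval is a union $E=I_1\cup\dots\cup I_n$ of open intervals with disjoint closures, and $E'=S^1\setminus\overline E$. The algebra $A(E)=\bigvee_jA(I_j)\cong\bigotimes_jA(I_j)$ is a factor. We write $J\Subset I$ for $\overline J\subset I$. Since the algebras of intervals shrinking to a point have trivial intersection, weak compactness gives, for every normal state $\varphi$,
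\begin{equation}\label{point}
\|(\varphi-\omega)|_{A(J)}\|\to0\qquad\hbox{as $\overline J$ shrinks to a point.}
\end{equation}

Given an interval $I$, choose a M\"obius coordinate $x$ in which $I=\RR_+$, and identify $I$ with $\RR$ by $s=\log x$. The vacuum modular flow $\Lambda_I(-2\pi t)$ is then $\tau_{-2\pi t}$, where $\tau_r(s)=s+r$. We put $V_I=\partial_s$. Let $\mathfrak A(I)$ be the C*-algebra generated by all $A(J)$, $J\Subset I$. An increasing diffeomorphism $g$ of the \emph{open} interval $I$ defines an automorphism $\alpha_g$ of $\mathfrak A(I)$. On $A(J)$ it is $\Ad U(\tilde g)$, for any $\tilde g\in\Diff$ which agrees with $g$ on $J$.

A \emph{flow} on $E$ is a continuous one-parameter group $f_t$ of homeomorphisms. If it is smooth, its velocity field $V$ is defined by $\partial_tf_t=-2\pi V(f_t)$. The modular group $\sigma$ of a faithful normal state on $A(E)$ is \emph{geometric} with flow $f$ if
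\begin{equation}\label{geo}
\sigma_t(A(J))=A(f_tJ)\qquad\hbox{for all intervals }J\Subset E.
\end{equation}
It is \emph{strictly geometric} if $f$ is smooth and $\sigma_t=\alpha_{f_t}$ on these algebras, as in \cite{KL,LMR}. No regularity at the endpoints is required.

We denote the norm of $H^\nu(\RR)$ by $\|\cdot\|_\nu$, and put
\[
[F]^2=\iint\frac{|F(x)-F(x')|^2}{(x-x')^2}\,dx\,dx'.
\]
Thus $\|F\|_{1/2}$ is equivalent to $\|F\|_{L^2}+[F]$.

\subsection{Diffeomorphisms and the vacuum state}

Put $\delta(g)=\min_\theta\|e^{i\theta}U(g)\Omega-\Omega\|$. This function on $\Diff$ is continuous, subadditive and invariant under inversion, and $\|\omega\circ\Ad U(g)-\omega\|\le2\delta(g)$. For the time-one map of a vector field $\xi$ one has $\delta\le\|T(\xi)\Omega\|$, where $T$ is the stress-energy tensor. If $\xi(x)$ is a multiple of $x$ outside a compact set, the two-point function of $T$ gives $\|T(\xi)\Omega\|=C\sqrt c\,[\xi']$. Consider a smooth path $g_\lambda$ whose velocities $\xi_\lambda=(\partial_\lambda g_\lambda)\circ g_\lambda\inv$ are of this kind. Approximating it by products of time-one maps, we get
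\begin{equation}\label{path}
\delta(g_1g_0\inv)\le C\sqrt c\int_0^1[\xi_\lambda']\,d\lambda .
\end{equation}

\stmt{Lemma 1}{Let $g\in\Diff$ fix the points $p_1,\dots,p_N$. There are $g_m\in\Diff$, independent of the net and each equal to the identity near all $p_i$, such that $U(g_m)\to U(g)$ strongly for suitable phases. The same holds in every locally normal representation.}

\pf Put one of the points at $x=0$. Near $0$, the path $(1-\lambda)x+\lambda g(x)$ has smooth velocity fields $\eta_\lambda$ with $\eta_\lambda(0)=0$. Let $\chi\in C_c^\infty(\RR)$ equal $1$ near $0$, and $\chi_j(x)=\chi(2^jx)$. For large $j$, the functions $(\chi_j\eta_\lambda)'$ are dilates by $2^{-j}$ of a bounded family in $C_c^\infty$. So they are bounded in the dilation invariant norm $[\,\cdot\,]$, and tend weakly to zero. By Mazur's lemma there are convex combinations $\tilde\chi_m$ of the $\chi_j$, $j\ge m$, with
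\[
\int_0^1[(\tilde\chi_m\eta_\lambda)']^2\,d\lambda\to0.
\]
The time-one map $d_m$ of the time-dependent field $\tilde\chi_m\eta_\lambda$ agrees with $g$ near $0$, and is supported in a fixed small interval $J$. By (\ref{path}), $\delta(d_m)\to0$. As $U(d_m)\in A(J)$ and $\Omega$ is cyclic for $A(J)'$, we get $U(d_m)\to1$ strongly for suitable phases. This persists in normal representations of $A(J)$. Let $g_m$ be $g$ times the product of the $d_m\inv$ for all the points. \QED

The \emph{affinity} $\aff(\varphi,\varphi')\in[0,1]$ of two normal states is the scalar product of their vectors in the natural cone. It is norm continuous, multiplicative under tensor products, and satisfies \cite{Ar}
\begin{equation}\label{PS}
2(1-\aff)\le\|\varphi-\varphi'\|\le2\sqrt{1-\aff^2}.
\end{equation}
Let $A_1$ be the $U(1)$-current net, with $c=1$. Its one-particle space consists of the real functions with $[F]<\infty$, modulo constants. Its Weyl operators satisfy
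\[
\omega(W(F))=e^{-C[F]^2},\qquad \Ad U(g)W(F)=W(F\circ g\inv).
\]

\stmt{Lemma 2}{Let $g,g'\in\Diff$. The affinity of $\omega\circ\Ad U(g)$ and $\omega\circ\Ad U(g')$ on $A(J)$ equals $\aff_1^{\,c}$, where $\aff_1$ is the same affinity computed on $A_1(J)$.}

\pf Transporting by $g'$ and using the M\"obius invariance of $\omega$, we may assume $g'=\mathrm{id}$ and $gJ=J$. By Lemma 1 and continuity, we may further assume that $g$ is supported in $J$. Then $w=U(g)\in A(J)$. If $\Delta,\mathcal J$ are the modular objects of $(A(J),\Omega)$, the cone vector of $\omega\circ\Ad w$ is $w^*\mathcal Jw^*\Omega$, so the affinity is $\|\Delta^{1/4}w\Omega\|^2$. By the Bisognano--Wichmann property, this number is determined by the subrepresentation of $U$ generated by $\Omega$. That is the Virasoro vacuum representation with central charge $c$ \cite{Ca}. So the affinity is a function $\aff_c$ of $c$ alone.

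Tensor products give $\aff_{c+c'}=\aff_c\aff_{c'}$, and every $c'\ge1$ occurs as a central charge. For positive integers $N,l,l'$ with $l+1\le Nc\le l'-1$ it follows that
\[
\aff_1^{\,l'}=\aff_c^N\aff_{l'-Nc}\le\aff_c^N=\aff_1^{\,l}\,\aff_{Nc-l}\le\aff_1^{\,l}.
\]
Take $N$th roots and let $N\to\infty$ with $l/N,\,l'/N\to c$. \QED

\subsection{A criterion for normality}

We need three known facts. Here $h$ is an increasing homeomorphism of $\RR$.
\begin{itemize}
\item[(W1)] The map $F\mapsto F\circ h$ is bounded for $[\,\cdot\,]$ if and only if $h$ is quasisymmetric. Its norm and that of its inverse are then controlled by the quasisymmetry constant \cite{NS}.
\item[(W2)] For quasisymmetric $h$, the antilinear part of this map on the one-particle space is Hilbert--Schmidt if and only if $h$ is in the Weil--Petersson class \cite{TT,HS}. This holds if and only if $h$ is locally absolutely continuous with $[\log h']<\infty$ (\cite{Sh}, and \cite[Thm.~2.3]{ST} for the line).
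\item[(W3)] A bounded invertible symplectic map is unitarily implemented in Fock space if and only if its antilinear part is Hilbert--Schmidt \cite{Sha}.
\end{itemize}

\stmt{Proposition 1}{Let $k$ be an increasing diffeomorphism of $I\cong\RR$, and $u=\log k'$. The state $\omega\circ\alpha_k$ of $\mathfrak A(I)$ extends to a normal state of $A(I)$ if and only if $u\in H^{1/2}(\RR)$. In this case $\alpha_k$ extends to an automorphism of $A(I)$. The state is a norm continuous function of $u\in H^{1/2}\cap C^\infty$.}

\pf The state does not change if a constant is added to $k$, so we call it $\omega_u$ and take $k(0)=0$. Both $\omega$ and $\omega_u$ are factor states of $\mathfrak A(I)$. Hence they are either disjoint or quasi-equivalent, and in the second case $\alpha_k$ extends to an automorphism of $A(I)$. We extend $k$ to the circle by reflection:
\[
h(x)=\mathrm{sign}(x)\,e^{k(\log|x|)}.
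\]
For a function $G$ of $s$, substitution and Plancherel's theorem give
\begin{equation}\label{even}
[G(\log|x|)]^2=\frac12\iint|G(s+r)-G(s)|^2\Big(\frac1{\sinh^2\frac r2}+\frac1{\cosh^2\frac r2}\Big)dr\,ds\asymp\|G'\|_{-1/2}^2,
\end{equation}
because the Fourier multiplier in the middle is comparable to $p^2/(1+|p|)$.

\emph{A composition estimate.} Let $\|u\|_{1/2}\le R$, and let $u_Q$ be the mean of $u$ over an interval $Q$. By Trudinger's inequality and the scale invariance of $[u]$, the mean of $e^{q|u-u_Q|}$ over any $Q$ is at most $C(q,R)$. Hence $e^u$ is an $A_2$ weight, in particular doubling, and $k$ is quasisymmetric with a constant depending only on $R$. On unit intervals $u_Q$ is bounded as well. Summing over a partition into unit intervals and using the Sobolev inequality, we get
\begin{equation}\label{weight}
\int F^2e^{2|u|}\le\sum_Q\|F\|^2_{L^4(Q)}\|e^{2|u|}\|_{L^2(Q)}\le C(R)\|F\|_{1/2}^2 .
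\end{equation}
Since $\int|F\circ k\inv|^2=\int F^2e^u$, this and (W1) yield $\|F\circ k\inv\|_{1/2}\le C(R)\|F\|_{1/2}$.

\emph{Sufficiency.} Let $u_0,u_1\in C_c^\infty(\RR)$ have norms at most $R$, and $u_\lambda=(1-\lambda)u_0+\lambda u_1$. The maps $h_\lambda$ are linear near $0$ and $\infty$, so they form a smooth path in $\Diff$. Its velocity is $\xi=x\,\eta(\log|x|)$, where $\eta=(\partial_\lambda k_\lambda)\circ k_\lambda\inv$. We have
\[
\eta'=(u_1-u_0)\circ k_\lambda\inv,\qquad \xi'=(\eta+\eta')(\log|x|).
\]
By (\ref{even}), $[\xi']\le C\|\eta'\|_{1/2}$. So (\ref{path}) and the composition estimate give
\begin{equation}\label{lip}
\|\omega_{u_1}-\omega_{u_0}\|\le C(R)\sqrt c\,\|u_1-u_0\|_{1/2}.
\end{equation}
For $u\in H^{1/2}\cap C^\infty$, the cutoffs $u_m=\chi(\cdot/m)u$ converge to $u$ in $H^{1/2}$. The normal states $\omega_{u_m}$ therefore converge in norm, and they eventually agree with $\omega_u$ on each $A(J)$, $J\Subset I$. So $\omega_u$ is normal, and (\ref{lip}) extends to all such $u$.

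\emph{Necessity.} Let $\omega_u$ be normal. Then $\|\omega_u-\omega\|<2$, since $\omega$ is faithful on $A(I)$. By (\ref{PS}), the affinities on the algebras $A(J)$, $J\Subset I$, are bounded away from zero. By Lemma 2 the same holds for $A_1$, so the two states of $\mathfrak A_1(I)$ have distance less than $2$. They are thus not disjoint, and $\alpha_k$ extends to an automorphism of $A_1(I)$.

Its standard unitary implementer $Z$ commutes with the modular conjugation, which acts by the reflection $x\mapsto-x$. Therefore $Z^*W(F)Z=W(F\circ h)$ for $F\in C_c^\infty(\RR\setminus\{0\})$. These functions are dense in the one-particle space. As $W(F_m)\to1$ strongly if and only if $[F_m]\to0$, the map $F\mapsto F\circ h$ and its inverse are bounded. The continuous extension is still given by composition, since $h$ preserves null sets and norm convergent sequences have subsequences converging almost everywhere, modulo constants. By (W1), (W3) and (W2) we get $[\log h']<\infty$.

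Now $\log h'=G(\log|x|)$ with $G=k-s+u$, so $G'\in H^{-1/2}$ by (\ref{even}). Convolving with a sufficiently wide bump function, we split $G=G_0+G_1$ with
\[
G_0'\in L^2,\qquad |G_0'|\le\tfrac12,\qquad G_1\in H^{1/2}.
\]
The positive function $P=e^{k-s-G_0}$ satisfies
\[
(P-1)'+(1+G_0')(P-1)=e^{G_1}-1-G_0'=:S .
\]
Here $S\in L^2$, by (\ref{weight}) with $G_1$ in place of both $F$ and $u$. Moreover $(P-1)e^{s+G_0}=e^k-e^{s+G_0}$ tends to $0$ as $s\to-\infty$. Integration gives
\[
|P(s)-1|\le\int_0^\infty e^{-r/2}|S(s-r)|\,dr .
\]
Hence $P-1\in L^2$, and by the differential equation $P-1\in H^1$. As $P$ is continuous, positive and tends to $1$ at infinity, $\log P\in H^1$. Thus $u=G_1-\log P\in H^{1/2}$. \QED

\subsection{The boost condition at the endpoints}

The next result uses only (\ref{geo}), with no smoothness of the flow.

\stmt{Proposition 2}{Let a faithful normal state $\varphi$ on $A(I)$ have geometric modular group with flow $f$. Then $f_t=k\inv\circ\tau_{-2\pi t}\circ k$ for an increasing homeomorphism $k$ of $\RR$, and for every $b\in\RR$
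\begin{equation}\label{boost}
k(r+b)-k(r)\to b\qquad(r\to\pm\infty).
\end{equation}}

\pf Suppose that the flow has a fixed point $p$, dividing $I$ into $J_1$ and $J_2$. By Takesaki's theorem \cite[Thm.~IX.4.2]{T} there is a $\varphi$-preserving expectation onto the factor $A(J_1)$. It maps $A(J_2)$ to the scalars, so $\varphi(XY)=\varphi(X)\varphi(Y)$ for $X\in A(J_1)$, $Y\in A(J_2)$. Contracting $X$ and $Y$ to $p$ by M\"obius dilations and using (\ref{point}), we get the same identity for $\omega$. By the Reeh--Schlieder property every such $Y$ is a scalar, a contradiction.

So $f$ has the stated form with a monotone homeomorphism $k$. Choose $\kappa=\pm1$ such that $y=e^{\kappa k}$ is increasing. The algebras $N_a=A((a,\infty))$ decrease strictly with $a$. The GNS vector $\Phi$ of $\varphi$ is cyclic for each of them. Indeed, if $\Psi\perp N_a\Phi$ and $X\in N_b$ for any $b$, then $\langle\Psi,\Delta^{it}X\Phi\rangle$ vanishes on a half-line, hence for all $t$ by analyticity.

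Thus $N_a\subset A(I)$ is a half-sided modular inclusion. By \cite{W,AZ} there is a one-parameter unitary group $R$ fixing $\Phi$ with
\[
\Delta^{it}R(\lambda)\Delta^{-it}=R(e^{-2\pi\kappa t}\lambda),\qquad N_a=\Ad R(y(a))\,A(I).
\]
(The second relation holds at first for $y(a)=1$, and then for all $a$ by the first.) The modular unitaries of $(N_r,\Phi)$ are $R(y(r))\Delta^{it}R(-y(r))$. For $b>0$ they map $N_{r+b}$ onto $N_{r+b_r(t)}$, where
\begin{equation}\label{hsm}
y(r+b_r(t))-y(r)=e^{-2\pi\kappa t}\big(y(r+b)-y(r)\big).
\end{equation}
In other words, the modular group $\sigma^r$ of $\varphi\circ\alpha_{\tau_r}|_{N_0}$ maps $N_b$ onto $N_{b_r(t)}$. That of $\omega|_{N_0}$ maps $N_b$ onto $N_{b(t)}$, where $e^{b(t)}-1=e^{-2\pi t}(e^b-1)$.

By (\ref{point}), $\varphi\circ\alpha_{\tau_r}\to\omega$ in norm on $N_0$ as $r\to\infty$. So the modular automorphisms converge pointwise strongly \cite{Ar}. This implies $b_r(t)\to b(t)$. For if $b_r(t)\ge b'>b(t)$ along a sequence, the limit gives $N_{b(t)}\subset N_{b'}$. If $b_r(t)\le b'<b(t)$ along a sequence, then $\sigma^r_{-t}(N_{b'})\subset N_b$, and the limit gives $N_{b'}\subset N_{b(t)}$. Both are impossible.

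For $t<0$ we have $b(t)>b$, so (\ref{hsm}) forces $\kappa=1$. As $y$ is monotone and $t$ is arbitrary, (\ref{hsm}) then gives
\[
\frac{y(r+b')-y(r)}{y(r+b)-y(r)}\to\frac{e^{b'}-1}{e^b-1}\qquad(b,b'>0).
\]
Put $d(r)=y(r+b)-y(r)$. Taking $b'=2b$, we find $d(r+b)/d(r)\to e^b>1$. Hence $d(r)\to\infty$, and from $y(r)=\sum_{j\ge1}d(r-jb)$ we get $y(r)/d(r)\to1/(e^b-1)$. So $y(r+b)/y(r)\to e^b$, which is (\ref{boost}) at $+\infty$. The algebras $A((-\infty,a))$ give the limit at $-\infty$ in the same way. \QED

\subsection{Classification of the flows}

Non-rational nets can have many translation KMS states at one temperature \cite{CLTW}. So the flow does not obviously determine the state, and Proposition 1 does not yet apply. The next lemma closes this gap.

\stmt{Lemma 3}{Let $g_r$ be increasing diffeomorphisms of $I$ which converge locally uniformly to the identity as $r\to\infty$. If $\omega\circ\alpha_{g_r}$ converges in norm on $A(J)$, $J\Subset I$, then the limit is $\omega$.}

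\pf By Lemma 2 and (\ref{PS}), both the Cauchy property and the convergence to $\omega$ are independent of the net. So we may take $A=A_1$. The expectation value of $W(\lambda F)$ is $e^{-C\lambda^2[F\circ g_r\inv]^2}$. The supremum over $\lambda$ of the difference of two such Gaussians is small only if the ratio of their widths is close to $1$. Hence for $\theta>1$ and all sufficiently large $r,r'$,
\[
[F\circ g_r\inv]\le\theta\,[F\circ g_{r'}\inv]\qquad\hbox{for all }F\in C_c^\infty(J).
\]
By Fatou's lemma, $[\,\cdot\,]$ is lower semicontinuous under pointwise convergence. Letting $r\to\infty$ gives $[F]\le\theta[F\circ g_{r'}\inv]$. Replacing $F$ by $F\circ g_{r'}$ and letting $r'\to\infty$ gives $[F\circ g_r\inv]\le\theta[F]$. So the limit state, which is normal, agrees with $\omega$ on the Weyl operators. \QED

Call a smooth flow on $E$ \emph{admissible} if, on each component $I$,
\begin{equation}\label{adm}
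V>0\qquad\hbox{and}\qquad u:=\log(V_I/V)\in H^{1/2}(\RR,ds).
\end{equation}
On $I$ it is then $k\inv\circ\tau_{-2\pi t}\circ k$ with $k'=e^u$. We write $k_j$ for this map on $I_j$.

\stmt{Theorem 1}{Let $A$ be any conformal net as above, and $E$ an $n$-interval, $n\ge1$.

(i) A smooth flow $f$ on $E$ is the flow of a strictly geometric modular group of a faithful normal state on $A(E)$ if and only if it is admissible. The state is unique, and equals
$\varphi_f=\bigotimes_j\omega\circ\alpha_{k_j}$.

(ii) Let $V$ be smooth on $\overline E$. Then $f$ is the flow of a geometric modular group of a faithful normal state if and only if $V>0$ on $E$, $V'=1$ at the left endpoints, and $V'=-1$ at the right endpoints. Such flows are admissible.}

\pf (i) If $f$ is admissible, $\alpha_{k_j}$ is an automorphism of $A(I_j)$ by Proposition~1. So $\omega\circ\alpha_{k_j}$ is faithful and normal, with modular group $\alpha_{k_j}\inv\sigma_t^\omega\alpha_{k_j}=\alpha_{f_t}$. The product state exists by the split property. It is the only faithful normal state with this modular group, because $A(E)$ is a factor.

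Conversely, let $\varphi$ have strictly geometric modular group. This group preserves the algebra of each component $I$, and restricts to the modular group of $\varphi|_{A(I)}$. Let $k$ be as in Proposition 2. It is a diffeomorphism, since $V$ is smooth and has no zeros. The state $\varphi\circ\alpha_k\inv$ of $\mathfrak A(I)$ is invariant under all $\tau_r$. Put $g_r(s)=k\inv(s+r)-k\inv(r)$. Then
\[
\varphi\circ\alpha_k\inv-\omega\circ\alpha_{g_r}=(\varphi-\omega)\circ\alpha_{k\inv\circ\tau_r}.
\]
By (\ref{point}), the right side tends to zero in norm on each $A(J)$, $J\Subset I$. By (\ref{boost}) and monotonicity, $g_r\to\mathrm{id}$ locally uniformly. Lemma 3 gives $\varphi=\omega\circ\alpha_k$ on $\mathfrak A(I)$, and Proposition 1 gives (\ref{adm}).

(ii) By Proposition 2, $V>0$. Write $V=v(x)\partial_x$ near a left endpoint $x=0$. Then $k'(s)=x/v(x)$ tends to $1/v'(0)\in(0,\infty]$, and (\ref{boost}) forces $v'(0)=1$. Right endpoints are treated alike. Conversely, under these conditions $u$ and $u'$ decay exponentially in $|s|$, so (i) applies. \QED

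The flows of \cite{KL,LMR} belong to the class (ii), and by uniqueness their product states are the corresponding $\varphi_f$. Without smoothness at the endpoints, the slope condition is neither sufficient nor necessary in (i). If $u=|s|^{-\theta}$ for large $|s|$, then $V$ is $C^1$ on $\overline E$ with the correct slopes for every $\theta>0$, but the flow is admissible only for $\theta>\frac12$. On the other hand, a smooth $u\in H^{1/2}$ need not be bounded.

\section{Boundary conformal field theory}
\label{sec:bcft}

\subsection{The setting}

As in \cite{LR04,LMR}, a double cone $O$ in the Minkowski halfplane corresponds to a $2$-interval $E=I_-\cup I_+\Subset\Sdot=S^1\setminus\{-1\}$, with $I_-<I_+$. Let $K$ be the interval between $I_-$ and $I_+$, and $L=I_-\cup\overline K\cup I_+$. By a \emph{BCFT} over $A$ we mean the following data.
\begin{itemize}
\item[(B1)] A locally normal representation of $A$, suppressed in the notation. On its Hilbert space, a strongly continuous projective representation $U$ of the universal cover of $\Diff$, which on localized diffeomorphisms is given by their implementers in $A$. Diffeomorphisms with a fixed point are always lifted so as to have a fixed point.
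\item[(B2)] An isotonous $U$-covariant net of factors $B(I)$, $I\Subset\Sdot$ (the wedge algebras), with $A(I)\subset B(I)\subset A(I')'$. A unit vector $\Omega$, cyclic and separating for each $B(I)$, with modular group $U(\Lambda_I(-2\pi t))$. Its state is again called $\omega$.
\item[(B3)] An isotonous $U$-covariant net of von Neumann algebras $B_+(O)$ with
\[
A(E)\subset B_+(O)\subset B(K)'\cap B(L).
\]
\end{itemize}
Covariance refers to paths of diffeomorphisms which keep the intervals relatively compact in $\Sdot$. With the continuity of $U$, it implies that each algebra is generated by those of the relatively compact subregions. The net $B$ need not be local. We call the BCFT \emph{dual} if $B_+(O)=B(K)'\cap B(L)$ and the inclusions $B(K)\subset B(L)$ are split.

This is the structure found in \cite{LR04} for completely rational $A$, together with diffeomorphism covariance. We assume neither rationality nor finiteness of any index. For every conformal net, $B=A$ gives a dual BCFT with $B_+(O)=\widehat A(E)=A(E')'$.

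Let $M$ be either $B_+(O)$, or $\widehat A(E)$ for any $n\ge2$. For an $n$-interval $D\Subset E$ with one component in each $I_j$, let $M(D)$ be the corresponding subalgebra. The modular group $\sigma$ of a state or weight on $M$ is \emph{geometric} with flow $f$ if (\ref{geo}) holds and
\begin{equation}\label{geoM}
\sigma_t(M(D))=M(f_tD)\qquad\hbox{for all such }D.
\end{equation}
For $\widehat A(E)$, condition (\ref{geo}) follows from (\ref{geoM}). Indeed, by additivity and Haag duality, $A(J)$ is the intersection of the $\widehat A(D)$ over all $D$ having $J$ as a component.

Fix a smooth flow $f^0$ on $S^1$ whose velocity field $V^0$ is positive on $E$, negative on $E'$, and has slopes $\pm1$ at the endpoints. In the case $M=B_+(O)$ we also arrange that $V^0=V_L$ outside a compact subset of $L$. Put
\[
\varphi_0=\varphi_{f^0},\qquad\gamma_t=\Ad U(f^0_t)|_M .
\]
Since $A(E')$ commutes with $M$, the action on $M$ of a diffeomorphism fixing the endpoints of $E$ depends only on its restriction to $E$.

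All weights and operator valued weights below are faithful, normal and semifinite. We use the following results of Haagerup \cite{Ha}. For weights $\psi$ on $M$ and $\varphi$ on $N\subset M$, one has $\sigma^\psi|_N=\sigma^\varphi$ if and only if $\psi=\varphi\circ\EE$ for an operator valued weight $\EE$, which is then unique. Composition with $\EE$ preserves Connes cocycles. Consequently, if $N'\cap M$ is trivial, any two operator valued weights from $M$ to $N$ are proportional.

\stmt{Lemma 4}{Let $\EE$ be an operator valued weight from $M$ to $A(E)$ such that $\varphi_0\circ\EE$ has modular group $\gamma$. Then for every admissible $f$, the modular group of $\varphi_f\circ\EE$ is geometric with flow $f$.}

\pf Only (\ref{geoM}) needs proof. Let $u$ and $u^0$ be the functions (\ref{adm}) for $f$ and $f^0$. On each component put $u^m=u^0+\chi(\cdot/m)(u-u^0)$. The corresponding velocity field equals $V^0$ near the endpoints of $E$. Extended by $V^0$, it defines a smooth flow $f^m$ on $S^1$.

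The diffeomorphism $f_t^mf^0_{-t}$ has compact support in $E$. Its implementer lies in the factor $A(E)$, and induces the same automorphism of $A(E)$ as the cocycle $[D\varphi_{f^m}:D\varphi_0]_t$. So the two agree up to a phase, and the modular group of $\varphi_{f^m}\circ\EE$ is $\Ad U(f^m_t)$. For fixed $t$ and $D$ and large $m$, it maps $M(D)$ onto $M(f_tD)$.

By Proposition 1, $\varphi_{f^m}\to\varphi_f$ in norm. Hence the cocycles converge strongly (apply \cite{Ar} to $2\times2$ matrices). It follows that $\sigma_t^{\varphi_f\circ\EE}(M(D))\subset M(f_tD)$. Replacing $t$ by $-t$ gives equality. \QED

\subsection{States with geometric modular action}

\stmt{Theorem 2}{In any BCFT the following are equivalent.

(a) Some faithful normal state on $B_+(O)$ has geometric modular group.

(b) There is a faithful normal conditional expectation $\eps:B_+(O)\to A(E)$.

\noindent In this case $A(E)'\cap B_+(O)$ is trivial and $\eps$ is unique. For every admissible flow $f$, the modular group of $\varphi_f\circ\eps$ is geometric with flow $f$. These are the only faithful normal states whose modular groups are strictly geometric on $A(E)$.}

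\pf A geometric modular group preserves $A(E)$, so (a) implies (b) by Takesaki's theorem. Assume (b), and put $M=B_+(O)$ and $\rho=\varphi_0\circ\eps$. The idea is to push the observables into the corner which $O$ shares with the wedge of $L$. There $\rho$ becomes the vacuum, and $\gamma$ becomes the modular group of the wedge.

\emph{Step 1: $\rho$ is a limit of the vacuum.} Let $g_r$ be a smooth flow on $S^1$ which equals $f^0_r$ on $I_-$ and $f^0_{-r}$ on $I_+$. Then $\beta_r=\Ad U(g_r)|_M$ commutes with $\gamma$ and preserves $\varphi_0$ on $A(E)$. As $r\to\infty$, every $g_rD$ with $D\Subset E$ shrinks to the two endpoints of $L$. So for $X\in M(D)$,
\begin{equation}\label{corner}
\beta_r(X)\in B(K_r)'\cap B(L)\qquad\hbox{with intervals }K_r\uparrow L .
\end{equation}
All weak limit points of $\beta_r(X)$ lie in the centre of $B(L)$, hence are scalars. Therefore every $\beta$-invariant normal state $\rho'$ of $M$ satisfies
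\begin{equation}\label{limit}
\rho'(X)=\lim_{r\to\infty}\omega(\beta_r(X)),\qquad X\in M_0:=\bigcup\nolimits_{D\Subset E}M(D).
\end{equation}
As $M_0$ is weakly dense, there is at most one such state.

By Lemma 1, $U(g_r)$ is a strong limit of products $w_mw_m'$ of unitaries $w_m\in A(E)$ and $w_m'\in A(E')\subset M'$. Hence $\beta_r(X)=\lim_mw_mXw_m^*$ for all $X\in M$. It follows that $\beta_r$ commutes with $\eps$, and that it fixes $A(E)'\cap M$ pointwise. So $\rho$ is $\beta$-invariant, and is given by (\ref{limit}).

\emph{Step 2: irreducibility.} Let $p\ne0$ be a projection in $A(E)'\cap M$. The state $\rho(p\cdot p)/\rho(p)$ is $\beta$-invariant, so it equals $\rho$. Then $\rho(1-p)=0$, and $p=1$. In particular $\eps$ is unique.

\emph{Step 3: the KMS condition.} Let $\sigma^L$ be the modular group of $(B(L),\Omega)$, and $X,Y\in M_0$. For fixed $t$, the diffeomorphism $\Lambda_L(2\pi t)f^0_t$ has compact support in $L$. So its implementer lies in $A(K_r)$ for large $r$, and by (\ref{corner})
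\[
\sigma^L_t(\beta_r(Y))=\gamma_t(\beta_r(Y))=\beta_r(\gamma_t(Y)).
\]
Now (\ref{limit}) gives, for every $t$,
\begin{align*}
\omega\big(\beta_r(X)\,\sigma^L_t(\beta_r(Y))\big)&\to\rho(X\gamma_t(Y)),\\
\omega\big(\sigma^L_t(\beta_r(Y))\,\beta_r(X)\big)&\to\rho(\gamma_t(Y)X).
\end{align*}
The left sides are the two boundary values of a function analytic in a strip of width $1$ and bounded by $\|X\|\|Y\|$. By the Poisson formula and dominated convergence, the same is true of the right sides. Thus $\rho$ satisfies the KMS condition for $\gamma$ on the invariant dense *-algebra $M_0$. By Kaplansky's density theorem it does so on $M$, and $\sigma^\rho=\gamma$.

Lemma 4 now gives the assertion on $\varphi_f\circ\eps$, and with it (a). Finally, a state whose modular group is strictly geometric on $A(E)$ is preserved by an expectation onto $A(E)$, which must be $\eps$. Its restriction to $A(E)$ is some $\varphi_f$ by Theorem~1. \QED

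For the thermal interpretation in \cite{LMR}, this has the following consequence. There, the product of inverse temperature and acceleration at the spacetime point $(t,x)$ is $\pi|V'(t+x)-V'(t-x)|$. By Theorem 1(ii), every geometric modular flow of a state which is smooth on $\overline O$ is past-directed timelike, and this product tends to the Unruh value $2\pi$ at the left and right corners. In the interior of the two intervals, the positive field $V$ can be prescribed freely.

\subsection{Weights and complete rationality}

Recall that $A$ is completely rational if the index $\mu_A$ of the $2$-interval inclusion $A(E)\subset\widehat A(E)$ is finite; the other conditions of \cite{KLM} then hold by \cite{MTW,LX}.

\stmt{Theorem 3}{Let $A$ be any conformal net as above, and $n\ge2$.

(i) Let $M=\widehat A(E)$, or $M=B_+(O)$ in a dual BCFT. There is an operator valued weight $\EE$ from $M$ to $A(E)$ such that, for every admissible $f$, the weight $\varphi_f\circ\EE$ has geometric modular group with flow $f$.

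(ii) For $M=\widehat A(E)$ the following are equivalent.

\quad(a) The weights in (i) are finite.

\quad(b) Some faithful normal state on $\widehat A(E)$ has geometric modular group.

\quad(c) There is a faithful normal conditional expectation $\widehat A(E)\to A(E)$.

\quad(d) $A$ is completely rational.}

\pf (i) The commutant $M'$ is generated by algebras $N(\Gamma)$, one for each component $\Gamma$ of $E'$. These are the $A(\Gamma)$ in the first case, and $B(K)$ and $B(L)'$ in the second. By the split property, $M'\cong\bigotimes_\Gamma N(\Gamma)$. Each $N(\Gamma)$ contains $A(\Gamma)$, commutes with $A(\Gamma')$, and has vacuum modular group $\Ad U(\Lambda_\Gamma(-2\pi t))$.

On $\Gamma$ the flow $f^0_{-t}$ satisfies the conditions of Theorem 1(ii). So it equals $g\inv\Lambda_\Gamma(-2\pi t)g$ there, with $g(x)=e^{k(\log x)}$. The slope condition makes $k-s$ a smooth function on $\overline\Gamma$, so $g$ extends to an element of $\Diff$. By Lemma 1, $U(g)$ normalizes $N(\Gamma)$. The state $\omega\circ\Ad U(g)$ of $N(\Gamma)$ has modular group $\Ad U(f^0_{-t})$, since diffeomorphisms which are trivial on $\Gamma$ act trivially on $N(\Gamma)$. Let $\psi'$ be the product of these states on $M'$.

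Lift $U(f^0_t)$ to a one-parameter unitary group $Z(t)$. It implements $\sigma^{\psi'}_{-t}$ on $M'$. By Connes' theorem \cite{Co}, such a group is of the form $(d\psi/d\psi')^{it}$ for a unique weight $\psi$ on $M$. (For any weight $\psi_1$ on $M$, the unitaries $Z(t)(d\psi_1/d\psi')^{-it}$ form a cocycle in $M$, and $\psi$ is the weight with this cocycle.) So $\sigma^\psi=\gamma$, which restricts to $\sigma^{\varphi_0}$ on $A(E)$. Hence $\psi=\varphi_0\circ\EE$, and Lemma 4 applies.

(ii) Clearly (a) implies (b), and (b) implies (c) by Takesaki's theorem. Under (d), the inclusion $A(E)\subset\widehat A(E)$ is irreducible and has finite index \cite{KLM}. So $\EE$ is a multiple of a conditional expectation, which gives (a).

It remains to derive (d) from (c). Let $\eps$ be the expectation and $E_2=I_1\cup I_2$. The subalgebra $\widehat A(E_2)\subset\widehat A(E)$ commutes with $A(I_3),\dots,A(I_n)$, and so does its image under $\eps$. Since $A(E)$ is a tensor product of factors, this image is $A(E_2)$. We may therefore assume $n=2$.

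By Theorem 2 with $B=A$, the inclusion $A(E)\subset\widehat A(E)$ is irreducible. Its commutant inclusion is $A(E')\subset\widehat A(E')$. The latter carries the dual operator valued weight $\eps\inv$, and $\eps\inv(1)$ is the index of $\eps$ \cite{Ko}. But a diffeomorphism taking $E$ to $E'$ also transports $\eps$ to an expectation $\eps':\widehat A(E')\to A(E')$. By irreducibility $\eps\inv=\lambda\eps'$ for a number $\lambda>0$. So $\mu_A=\lambda<\infty$. \QED

For symmetric $n$-intervals, and with $f^0$ and $Z(t)$ chosen as in \cite{KL}, the formula of Kawahigashi and Longo (see \cite[Prop.~2]{LMR}) says that $\psi(1)=\mu_A^{(n-1)/2}$. By Theorem 3 this holds for every conformal net, both sides being infinite in the non-rational case. For the $U(1)$-current, for instance, $\widehat A(E)$ has weights but no faithful normal states with geometric modular action.

\section{Remaining questions}
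\label{sec:end}

The existence of states with geometric modular action thus depends on two separate conditions. The condition (\ref{adm}) on the flow is the same in all models. The model enters only through the existence of a conditional expectation, which for $\widehat A(E)$ means complete rationality. Two questions are not settled here.

First, we have shown (\ref{adm}) to be necessary for strictly geometric modular groups. Under the weaker condition (\ref{geo}), which allows an additional local gauge transformation, our classification is complete only for flows that are smooth up to the endpoints. For all other continuous flows we have proved the boost condition (\ref{boost}), but not the $H^{1/2}$ condition. The existence criteria in Theorems 2 and 3 are not affected by this distinction.

Second, our construction of weights uses the commutant of a dual theory. We do not know whether a BCFT which is not dual, and has no expectation onto its chiral observables, always has a weight with geometric modular action.

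\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{Ar} H. Araki, Some properties of modular conjugation operator of von Neumann algebras and a non-commutative Radon--Nikodym theorem with a chain rule, Pacific J. Math. 50 (1974) 309.
\bibitem{AZ} H. Araki, L. Zsid\'o, Extension of the structure theorem of Borchers and its application to half-sided modular inclusions, Rev. Math. Phys. 17 (2005) 491.
\bibitem{ACHP} R. Arias, H. Casini, M. Huerta, D. Pontello, Entropy and modular Hamiltonian for a free chiral scalar in two intervals, arXiv:1809.00026.
\bibitem{BW} J. Bisognano, E. Wichmann, On the duality condition for a Hermitian scalar field, J. Math. Phys. 16 (1975) 985.
\bibitem{CLTW} P. Camassa, R. Longo, Y. Tanimoto, M. Weiner, Thermal states in conformal QFT. II, Commun. Math. Phys. 315 (2012) 771.
\bibitem{CCCM} J. Caminiti, F. Capeccia, L. Ciambelli, R. Myers, Geometric modular flows in 2d CFT and beyond, arXiv:2502.02633.
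\bibitem{Ca} S. Carpi, On the representation theory of Virasoro nets, Commun. Math. Phys. 244 (2004) 261.
\bibitem{CDIT} S. Carpi, S. Del Vecchio, S. Iovieno, Y. Tanimoto, Positive energy representations of Sobolev diffeomorphism groups of the circle, arXiv:1808.02384.
\bibitem{CW} S. Carpi, M. Weiner, On the uniqueness of diffeomorphism symmetry in conformal field theory, Commun. Math. Phys. 258 (2005) 203.
\bibitem{CH} H. Casini, M. Huerta, Reduced density matrix and internal dynamics for multicomponent regions, Class. Quantum Grav. 26 (2009) 185005.
\bibitem{Co} A. Connes, On the spatial theory of von Neumann algebras, J. Funct. Anal. 35 (1980) 153.
\bibitem{DIT} S. Del Vecchio, S. Iovieno, Y. Tanimoto, Solitons and nonsmooth diffeomorphisms in conformal nets, arXiv:1811.04501.
\bibitem{Fr} K. Fredenhagen, On the modular structure of local algebras of observables, Commun. Math. Phys. 97 (1985) 79.
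\bibitem{GL} D. Guido, R. Longo, The conformal spin and statistics theorem, Commun. Math. Phys. 181 (1996) 11.
\bibitem{Ha} U. Haagerup, Operator valued weights in von Neumann algebras I, II, J. Funct. Anal. 32 (1979) 175; 33 (1979) 339.
\bibitem{HS} Y. Hu, Y. Shen, On quasisymmetric homeomorphisms, Israel J. Math. 191 (2012) 209.
\bibitem{KL} Y. Kawahigashi, R. Longo, Noncommutative spectral invariants and black hole entropy, Commun. Math. Phys. 257 (2005) 193.
\bibitem{KLM} Y. Kawahigashi, R. Longo, M. M\"uger, Multi-interval subfactors and modularity of representations in conformal field theory, Commun. Math. Phys. 219 (2001) 631.
\bibitem{Ko} H. Kosaki, Extension of Jones' theory on index to arbitrary factors, J. Funct. Anal. 66 (1986) 123.
\bibitem{LMR} R. Longo, P. Martinetti, K.-H. Rehren, Geometric modular action for disjoint intervals and boundary conformal field theory, Rev. Math. Phys. 22 (2010) 331, arXiv:0912.1106.
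\bibitem{LR04} R. Longo, K.-H. Rehren, Local fields in boundary conformal QFT, Rev. Math. Phys. 16 (2004) 909.
\bibitem{LR09} R. Longo, K.-H. Rehren, How to remove the boundary in CFT -- an operator algebraic procedure, Commun. Math. Phys. 285 (2009) 1165.
\bibitem{LX} R. Longo, F. Xu, Topological sectors and a dichotomy in conformal field theory, Commun. Math. Phys. 251 (2004) 321.
\bibitem{MTW} V. Morinelli, Y. Tanimoto, M. Weiner, Conformal covariance and the split property, Commun. Math. Phys. 357 (2018) 379.
\bibitem{NS} S. Nag, D. Sullivan, Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle, Osaka J. Math. 32 (1995) 1.
\bibitem{RT} K.-H. Rehren, G. Tedesco, Multilocal fermionization, Lett. Math. Phys. 103 (2013) 19.
\bibitem{Sha} D. Shale, Linear symmetries of free boson fields, Trans. Amer. Math. Soc. 103 (1962) 149.
\bibitem{Sh} Y. Shen, Weil--Petersson Teichm\"uller space, Amer. J. Math. 140 (2018) 1041, arXiv:1304.3197.
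\bibitem{ST} Y. Shen, S. Tang, Weil--Petersson Teichm\"uller space II, Adv. Math. 359 (2020) 106891, arXiv:1801.10361.
\bibitem{So} J. Sorce, Analyticity and the Unruh effect: a study of local modular flow, arXiv:2403.18937.
\bibitem{T} M. Takesaki, Theory of Operator Algebras II, Springer, 2003.
\bibitem{TT} L. Takhtajan, L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no. 861.
\bibitem{W} H.-W. Wiesbrock, Half-sided modular inclusions of von Neumann algebras, Commun. Math. Phys. 157 (1993) 83.
\bibitem{X} F. Xu, Mutual information and the global index for conformal nets, arXiv:2612.01718.
\end{thebibliography}

\end{document}
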